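# Long differentials and the Adem–Ge–Pan–Petrosyan conjecture

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a finite group and $M$ a $G$-lattice, that is, a $\mathbb ZG$-module that is free of finite rank over $\mathbb Z$. Write $E(M)$ for the integral Lyndon–Hochschild–Serre (LHS) spectral sequence of $M\rtimes G$. Adem, Ge, Pan and Petrosyan [AGPP, Conj. 5.2] conjectured that, for cyclic $G$,

$$H^k(M\rtimes G;\mathbb Z)\cong\bigoplus_{i+j=k}H^i(G,H^j(M;\mathbb Z))\quad\text{for all }k. \tag{$*$}$$

### Previous results

- If $|G|$ is square-free, then $E(M)$ degenerates at $E_2$ and $(*)$ holds [AGPP, Cor. 4.2 and the paragraph before it]. Explicit formulas for cyclic $G$ are in [SV].
- Langer and Lück [LL] proved $(*)$ when $G=\mathbb Z/m$ acts freely outside the origin. They also showed that some $\mathbb Z/m$-lattice has $d_2\ne0$ if and only if $4\mid m$.
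- Petrosyan and Putrycz [PP] found by computer all counterexamples of rank at most 5. The least rank is 4. They also found counterexamples of rank 6 for $m=12$ and of rank 8 for $m=9$. In the last case the two groups they display have torsion subgroups of equal order, so no nonzero differential is exhibited.
- For $G=(\mathbb Z/p)^2$ and mod $p$ coefficients, Totaro [T] found lattices with $d_r\ne0$ for some $r\ge p$. He left open whether the differentials can be arbitrarily long. As noted in [AGPP, §5], his method does not apply to cyclic groups.

To my knowledge, the conjecture was undecided for every non-square-free $m$ divisible by neither 4 nor 9. I also know of no earlier nonzero integral differential for a cyclic group of odd order.

### New results

Let $\Phi_d$ be the $d$-th cyclotomic polynomial and $\varphi$ Euler's function.

**Theorem A.** *Let $p$ be any prime, $q=p^n$ with $n\ge2$, and $G=\langle x\rangle\cong\mathbb Z/q$. Consider the faithful lattice*
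$$M=\mathbb Z[x]/\big((x-1)\Phi_q\big)\ \oplus\ \mathbb Z[x]/(\Phi_p)$$
*of rank $\varphi(q)+p$. Then $E(M)$ has a nonzero differential $d_r$ with $r>(p-1)p^{n-2}$. If $n=2$, one can take $r=p$. For every large $k$, the left side of $(*)$ has strictly smaller order than the right side.*

Thus, for each fixed $p$, cyclic $p$-groups give differentials of unbounded length. For $q=4$ the lattice is the first rank 4 example of [PP, §4].

**Theorem B.** *For a finite group $G$ the following are equivalent.*

1. *$|G|$ is square-free.*
2. *$(*)$ holds for every faithful $G$-lattice.*
3. *$E(M)$ degenerates at $E_2$ for every faithful $G$-lattice $M$.*

*In particular, the conjecture holds for $\mathbb Z/m$ if and only if $m$ is square-free.*

**Theorem C.** *Let $p$ be an odd prime.*

1. *For $q=p^n$ with $n\ge2$, some faithful $\mathbb Z/q$-lattice of rank $\varphi(q)+p-1$ violates $(*)$.*
2. *The least rank of a faithful $\mathbb Z/p^2$-lattice violating $(*)$ is exactly $p^2-1$.*

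The only cyclic group of odd non-square-free order with a faithful lattice of rank at most 7 is $\mathbb Z/9$. So 8 is the least dimension of a crystallographic counterexample with cyclic holonomy of odd order.

Section 7 gives a short independent argument that also answers Totaro's question in its original mod $p$ form. No proof uses computer calculation.

## 2. Conventions

For a $G$-lattice $M$, put $M^*=\operatorname{Hom}(M,\mathbb Z)$ and $T_M=(M\otimes\mathbb R)/M$. Let $X(M)$ be the complex of normalized integral cochains of the group $M$. It is a differential graded ring with $G$-action, and $H^jX(M)=\Lambda^jM^*$. It splits as $\mathbb Z\oplus\tilde X(M)$, with $\tilde X(M)$ in positive degrees.

Let $X_j(M)=\tau_{\le j}X(M)$ be the canonical truncation. Then $X_i\cdot X_j\subset X_{i+j}$ and $X_1(M)=\mathbb Z\oplus M^*[-1]$.

For a finitely generated $G$-module $A$ we have
$$H^*(G,X(M)\otimes A)=H^*(M\rtimes G;A)=H^*_G(T_M;A).$$
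The LHS spectral sequence $E(M;A)$ is the hypercohomology spectral sequence of $X(M)\otimes A$. It depends functorially on this object of the derived category. Its construction from truncations gives:

**(F)** A class in $E_2^{i,1}=H^i(G,M^*\otimes A)\subset H^{i+1}(G,X_1(M)\otimes A)$ is a permanent cycle. It is zero in $E_{j+1}$ if and only if it maps to zero in $H^{i+1}(G,X_j(M)\otimes A)$.

Now let $G$ be a nontrivial cyclic $p$-group, $C$ its subgroup of order $p$, and $u$ a generator of $H^2(G;\mathbb Z)$. Tate cohomology $\hat H$ is obtained by inverting $u$. For a complex with no cohomology above degree $j$, it agrees with ordinary cohomology in degrees greater than $j$. Since $G$ acts freely outside $T_M^C$, we have the localization theorem:

**(L)** Restriction $\hat H^*_G(T_M;A)\to\hat H^*_G(T_M^C;A)$ is an isomorphism.

If $T_M^C$ is finite, the target is $\bigoplus_{y\in T_M^C/G}\hat H^*(G_y,A)$, where $G_y$ is the stabilizer of $y$. We write $z|_y$ for the restriction of a class $z$ to $y$.

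## 3. Long differentials

Let $G=\langle x\rangle$ have order $q=p^n$ with $n\ge2$. Put $K=\langle x^p\rangle\supset C$, and
$$R=\mathbb Z[x]/(\Phi_q),\qquad N=\mathbb Z[x]/(\Phi_p),\qquad \pi=x-1,\qquad \rho=\varphi(q/p).$$
The group $K$ acts trivially on $N$. Since $N^G=0$, we have $\hat H^{\rm even}(G,N)=0$. The element $c=p/\pi$ lies in $N$ but not in $pN$.

### 3.1. Two classes

Let $v:R\to R/\pi R=\mathbb F_p$ be the quotient map, regarded as a class in $H^1(G,X_1(R)\otimes\mathbb F_p)$. Let $\beta$ and $\delta$ be the connecting maps of
$$0\to\mathbb Z\xrightarrow{p}\mathbb Z\to\mathbb F_p\to0,\qquad 0\to N\xrightarrow{\pi}N\to\mathbb F_p\to0 .$$
Define
$$e=\beta v\in H^1(G,R^*)\subset H^2(G,X_1(R)),$$
$$w=\delta v\in H^1(G,R^*\otimes N)\subset H^2(G,X_1(R)\otimes N).$$
Over $K$, the first exact sequence maps to the second by $1\mapsto c$ on the left and $1\mapsto1$ in the middle. Hence
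$$\operatorname{res}_Kw=c\cdot\operatorname{res}_Ke. \tag{1}$$

The set $S=T_R^C$ is finite. For $y\in S$ with lift $\tilde y\in R\otimes\mathbb R$, the restriction of $v$ to $y$ is the character
$$v_y:G_y\to\mathbb F_p,\qquad v_y(h)=v(\tilde y-h\tilde y).$$
So $e|_y=\beta v_y$ has order $p$ if $v_y\ne0$, and is zero otherwise.

### 3.2. A truncated Gysin sequence

Put
$$L=\mathbb Z[x]/\big((x-1)\Phi_q\big)=\{(a,b)\in R\oplus\mathbb Z: v(a)\equiv b \bmod p\},$$
and let $f:L\to R$ be the projection. Since $v\circ f$ lifts to an invariant homomorphism $L\to\mathbb Z$, we have $f^*e=0$ in $H^1(G,L^*)$.

Choose an additive lift $\tilde v:R\to\mathbb Z$ of $v$. Then $L^*$ is generated by $R^*$ and the functional $(b-\tilde v(a))/p$. Taking the coboundary of this functional shows that the extension
$$0\to R^*\to L^*\to\mathbb Z\to0 \tag{2}$$
has class $\pm e$.

**Lemma 1.** *For every $G$-lattice $A$ and $j\ge1$ there is a long exact sequence*
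$$\cdots\to\hat H^{k-2}(G,X_{j-1}(R)\otimes A)\xrightarrow{e}\hat H^k(G,X_j(R)\otimes A)\xrightarrow{f^*}\hat H^k(G,X_j(L)\otimes A)\to\cdots$$

*Proof.* Tensor (2), placed in degree 1, with $X_{j-1}(R)$. The elements of $R^*$ and $L^*$ are 1-cocycles. So cup product maps the resulting short exact sequence of complexes to
$$0\to X_j(R)\to X_j(L)\to X_j(L)/X_j(R)\to0 .$$
On the third terms it induces the isomorphisms $\Lambda^{i-1}R^*\cong\Lambda^iL^*/\Lambda^iR^*$ for $i\le j$. It is therefore a quasi-isomorphism there. The connecting map of the first sequence is multiplication by the class of (2). Now tensor with $A$ and take Tate cohomology. ∎

### 3.3. A fixed point congruence

Let $R'=\mathbb Z[x^p]\subset R$. This is the $K$-lattice $\mathbb Z[\zeta_{q/p}]$, of rank $\rho$. The next lemma is an instance of the classical fixed point integration formula, in the style of Conner–Floyd and Atiyah–Bott.

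**Lemma 2.** *If $z\in\hat H^0(K,X_{\rho-1}(R'))$, then $\sum_{y\in T_{R'}^K}z|_y$ is divisible by $p$ in $\hat H^0(K,\mathbb Z)=\mathbb Z/|K|$.*

*Proof.* Write $T=T_{R'}$. If $|K|=2$, then $X_{\rho-1}=\mathbb Z$. So $z$ has the same value at both fixed points, and we are done.

Otherwise $R'\otimes\mathbb R$ is a sum of faithful complex characters of $K$. Hence $K$ preserves an orientation of $T$, and the Euler class $\varepsilon\in H^\rho(K;\mathbb Z)$ of this representation is a unit in $\hat H^*(K,\mathbb Z)$.

Let $\iota$ be the inclusion of the finite set $T^C$ in $T$. Its Gysin map satisfies $\iota^*\iota_!=\varepsilon$. By (L), $\varepsilon z=\iota_!\iota^*z$. Integration over $T$ gives
$$\varepsilon\int_Tz=\sum_{y\in T^C/K}\operatorname{tr}_{K_y}^K(z|_y).$$
Integration is induced by the projection of $X(R')\simeq X_\rho(R')$ to its top cohomology. It therefore vanishes on classes coming from $X_{\rho-1}(R')$, and the left side is zero. On $\hat H^0(-,\mathbb Z)$ the transfer is multiplication by the index. So the terms with $K_y\ne K$ are divisible by $p$. ∎

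### 3.4. The class $w$ dies, but late

**Proposition 3.** *The class $f^*w$ is zero in $\hat H^2_G(T_L;N)$, but nonzero in $\hat H^2(G,X_\rho(L)\otimes N)$.*

*Proof.* For the first claim, use (L). It suffices to show, for each $y\in S$, that $f^*w$ vanishes in the $G_y$-equivariant cohomology of the part of $T_L^C$ over $y$.

- If $G_y=G$, this class is pulled back from $w|_y\in\hat H^2(G,N)=0$.
- Otherwise $G_y\subset K$, and (1) gives $\operatorname{res}_Kf^*w=c\cdot\operatorname{res}_Kf^*e=0$.

Suppose the second claim is false. By Lemma 1,
$$w=ez\quad\text{for some } z\in\hat H^0(G,X_{\rho-1}(R)\otimes N).$$
Restrict $z$ to the subgroup $K$ and the sublattice $R'$. We evaluate it at the $p$ points of $T_{R'}^K=(1-x^p)^{-1}R'/R'$. The values lie in $\hat H^0(K,N)=N/|K|N$.

The value at $y=0$ is the restriction of an element of $\hat H^0(G,N)=0$. Thus $z|_0=0$.

Let $y\ne0$. Then $(1-x^p)\tilde y$ lies in $R'$ but not in $(1-x^p)R'=\ker(v|_{R'})$. So $v_y(x^p)\ne0$, and $e|_y$ is $|K|/p$ times a generator of $\hat H^2(K,\mathbb Z)$. By (1), we have $e|_y\cdot(z|_y-c)=0$. Therefore $z|_y\equiv c\pmod{pN}$.

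The values of $z$ thus sum to $(p-1)c\not\equiv0\pmod{pN}$. This contradicts Lemma 2, applied to each coordinate of the trivial $K$-lattice $N$. ∎

### 3.5. Proof of Theorem A

Let $r$ be the least $j\ge 1$ such that $f^*w$ vanishes in $\hat H^2(G,X_j(L)\otimes N)$. By Proposition 3, $r$ exists and $r>\rho=(p-1)p^{n-2}$. By (F), for every large $a$, the class $u^af^*w\in E_r^{2a+1,1}(L;N)$ is nonzero and lies in the image of $d_r$.

We now pass to trivial coefficients. Let $G/K$ cyclically permute the edges of the graph with two vertices joined by $p$ edges. Then $G$ acts on the free group $F$ that is the fundamental group of this graph at a vertex. The abelianization of $F$ is the augmentation ideal $I$ of $\mathbb Z[G/K]$, and $I\cong N\cong I^*$.

Inflation $X(I)\to C^*(F;\mathbb Z)$ restricts to a quasi-isomorphism on $X_1(I)=\mathbb Z\oplus N[-1]$. So $N[-1]$ is a retract of $X(I)\cong X(N)$ in the derived category of $\mathbb ZG$. By the Künneth theorem, $X(L)\otimes N[-1]$ is a retract of $X(L\oplus N)$.

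Hence $E(L;N)$, shifted up by one row, is a direct summand of $E(L\oplus N)$. In the latter,
$$d_r:E_r^{2a+1-r,\,r+1}\to E_r^{2a+1,\,2}$$
is nonzero for every large $a$. The sources and targets of these maps cover all large total degrees, and in those degrees all terms are finite. This gives the strict inequality of orders.

It remains to show that $r=p$ when $n=2$. This is done in §5.2.

## 4. Proof of Theorem B

Condition 1 implies conditions 2 and 3 by [AGPP]. Call a lattice *bad* if its spectral sequence has nonzero differentials in arbitrarily large total degrees. A bad lattice violates $(*)$, by comparison of orders.

Suppose $|G|$ is not square-free. Then $G$ has a subgroup $H$ of order $p^2$. We first find a bad faithful $H$-lattice $M$. If $H$ is cyclic, §3 provides one.

**The case $H=(\mathbb Z/p)^2$.** Totaro's examples are mod $p$, so we give an integral one. Take an exact sequence $0\to M\to F_1\to F_0\to\mathbb Z\to0$ with each $F_i$ a finitely generated free module. The lattice $M$ is faithful, because $M\otimes\mathbb Q$ contains $\mathbb QH$. Dimension shifting gives three facts.

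- $H^1(H,M)=\hat H^{-1}(H,\mathbb Z)=0$. Hence $T_M^H=T_{M^H}$.
- $\hat H^0(H,M)=\hat H^{-2}(H,\mathbb Z)=H$. Since $H$ is generated by its proper subgroups, $M^H$ is generated by transfers from proper subgroups.
- $H^i(H,M^*)\cong H^{i+2}(H,\mathbb Z)$ for $i>0$, compatibly with multiplication by $H^*(H,\mathbb Z)$.

For each of the $p+1$ subgroups of order $p$, choose a complex character with that kernel. Let $\alpha\in H^{2p+2}(H,\mathbb Z)$ be the product of their first Chern classes. This class is not nilpotent, and it restricts to zero on every proper subgroup. By Frobenius reciprocity, it annihilates $H^0(H,M)$.

Let $b\in H^{2p}(H,M^*)$ correspond to $\alpha$. Then $\alpha^kb\ne0$ in $E_2^{*,1}$ for all $k$. The image of $\alpha b$ in
$$H^*(H,(M^H)^*)=\operatorname{Hom}(M^H,H^*(H,\mathbb Z))$$
is the map $\ell\mapsto\alpha b\cdot\ell$, which is zero. So $\alpha b$ restricts to zero in $H_H^*(T_M^H)$.

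By the Borel–Quillen localization theorem, $H_H^*(T_M)\to H_H^*(T_M^H)$ becomes an isomorphism after inverting $\alpha$. Hence $\alpha^kb=0$ in $H^*_H(T_M)$ for all large $k$. By (F), $M$ is bad.

**From $H$ to $G$.** The lattice $M'=\operatorname{Ind}_H^GM$ is faithful. The $H$-maps $M\to M'\to M$ give, by adjunction, $G$-maps
$$\operatorname{Ind}_H^G\tilde X(M)\to\tilde X(M')\to\operatorname{Coind}_H^G\tilde X(M).$$
The components of the composite are induced by the maps $gM\to M'\to g'M$. Such a map is the identity if $gH=g'H$, and is zero otherwise. The zero homomorphism induces zero on $\tilde X$, so the composite is an isomorphism.

By Shapiro's lemma, the positive rows of $E(M)$ form a direct summand of $E(M')$. So $M'$ is bad, and conditions 2 and 3 fail. ∎

## 5. Holonomy of order $p^2$

In this section $q=p^2$, so $K=C$. Put $Q=G/C$.

### 5.1. The exterior powers of $R^*$

Assume $p$ is odd. We work in the stable category of lattices, with syzygy functor $\Omega$. A class in $\hat H^j(G,A)$ is a stable map $\Omega^j\mathbb Z\to A$. The following description is a multiplicative version of a computation in [LL, §1].

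Let $J$ be the augmentation ideal of $\mathbb ZC$, and let $\eta\in H^1(C,J)$ be the class of $0\to J\to\mathbb ZC\to\mathbb Z\to0$. For $0<k<p$, the sequence
$$0\to\Lambda^kJ\to\Lambda^k\mathbb ZC\to\Lambda^{k-1}J\to0$$
has free middle term, and its connecting map is multiplication by $\pm\eta$. Hence $\eta^k:\Omega^k\mathbb Z\to\Lambda^kJ$ is a stable isomorphism for $0\le k<p$.

We have $R^*=\operatorname{Ind}_C^GJ=J_1\oplus\dots\oplus J_p$. Let $\eta_i\in H^1(C,J_i)$ be the conjugates of $\eta$. Then
$$\Lambda^jR^*=\bigoplus_{k_1+\dots+k_p=j}\Lambda^{k_1}J_1\otimes\dots\otimes\Lambda^{k_p}J_p\qquad(0\le k_i<p).$$
Over $C$, the monomial $\prod\eta_i^{k_i}$ is a stable isomorphism from $\Omega^j\mathbb Z$ to the corresponding summand. Therefore
$$B:=\bigoplus_j\hat H^j(C,\Lambda^jR^*)=\mathbb F_p[\eta_1,\dots,\eta_p]/(\eta_1^p,\dots,\eta_p^p),$$
and $Q$ permutes the variables cyclically. Put $\theta=\eta_1\cdots\eta_p$.

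Over $G$, the summands with non-constant $(k_i)$ assemble into modules induced from $C$. For the constant ones, use the Evens norm of $\eta$ [E]. Since $|G|$ is odd, no sign twist occurs. We obtain a class $\Theta\in H^p(G,J_1\otimes\dots\otimes J_p)$, which we normalize by a sign so that it restricts to $\theta$.

For $0\le k<p$, the class $\Theta^k$ restricts to a stable isomorphism over $C$. It is then a stable isomorphism over $G$, because projectivity is detected on elementary abelian subgroups [Ch]. Consequently
$$\Lambda^jR^*\simeq\Omega^jP_j\quad\text{stably over }G, \tag{3}$$
where $P_j$ is the permutation lattice on the monomials of degree $j$ in $B$. This has two consequences.

**(a)** We have $\hat H^i(G,\Lambda^jR^*)=0$ for $i+j$ odd. The ring $D=\bigoplus_j\hat H^j(G,\Lambda^jR^*)$ satisfies $D/\operatorname{tr}(B)\cong(\mathbb Z/p)^p$, with basis $1,\Theta,\dots,\Theta^{p-1}$.

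**(b)** We have $X(R)\simeq\bigoplus_j\Lambda^jR^*[-j]$ in the derived category. Indeed, the obstructions to splitting the successive truncations lie in the groups
$$\operatorname{Ext}_G^{j-i+1}(\Lambda^jR^*,\Lambda^iR^*)=\hat H^{2(j-i)+1}(G,\operatorname{Hom}(P_j,P_i)),\qquad i<j.$$
These vanish, because a permutation lattice over a cyclic group has no odd Tate cohomology. In particular $R$ satisfies $(*)$, as is known from [LL].

### 5.2. End of the proof of Theorem A

Let $p$ be any prime. We claim that
$$(e^{p-1}-u^{p-1})\,w=0\quad\text{in }\hat H^{2p}(G,X_p(R)\otimes N). \tag{4}$$
This group injects into $\hat H_G^{2p}(T_R;N)$. For odd $p$ this follows from (b), and for $p=2$ it holds because $R$ has rank 2. By (L), we may check (4) at each $y\in S$.

If $G_y=G$, then $w|_y=0$. Otherwise $G_y=C$, and $e|_y=\lambda u$ with $\lambda\in\mathbb F_p$. By (1), $w|_y=c\lambda u$. Since $\lambda^p=\lambda$, the claim follows.

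Pull (4) back to $L$ and use $f^*e=0$. We find that $f^*w$ vanishes in $\hat H^2(G,X_p(L)\otimes N)$. So $p-1<r\le p$. ∎

## 6. Proof of Theorem C

Throughout this section $p$ is odd.

### 6.1. A counterexample of rank $\varphi(q)+p-1$

Let $q=p^n$ with $n\ge2$, and use the notation of §3. Put
$$M=\{(a,b)\in R\oplus N: a(1)\equiv b(1)\bmod p\},$$
and let $g:M\to R$ be the projection. Since $v\circ g$ lifts to a $G$-map $M\to N$, we have $g^*w=0$. Since $(M^*)^G=0$ and $v\circ g\neq0$, we have $g^*e\ne0$.

As $p\ge3$, the element $\pi^2$ divides $p$ in both $R$ and $N$. Also $\pi(R\oplus N)\subset M$. Hence $pM\subset\pi M$, and so $H^1(G,M^*)\cong\operatorname{Hom}(M/\pi M,\mathbb Q/\mathbb Z)$ is killed by $p$.

We claim that $g^*e$ is divisible by $p$ in $\hat H^2_G(T_M)$. By (L), it suffices to show that $e|_y$ is divisible by $p$ for every $y\in S$ in the image of $T_M^C$.

- If $|G_y|\ge p^2$, this holds because $p\,e|_y=0$ in a cyclic group of order $|G_y|$.
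- If $G_y=C$, evaluate $g^*w=0$ at a $C$-fixed lift of $y$. By (1), $c\cdot e|_y=0$ in $N/pN$. So $e|_y=0$.

Now let $k$ be large and even, and write $\Gamma=M\rtimes G$. We have shown that the map of $\mathbb F_p$-vector spaces $E_2^{k-1,1}\to H^k(\Gamma)/p$ is not injective. The quotient of $H^k(\Gamma)$ by the image of $E_2^{k-1,1}$ has a filtration whose factors are the groups $E_\infty^{k-j,j}$ with $j\ne1$.

Let $\mu$ denote the minimal number of generators of a finite abelian $p$-group. It is subadditive in extensions and does not increase on passing to subquotients. Therefore
$$\mu\big(H^k(\Gamma)\big)\le\sum_j\mu\big(E_2^{k-j,j}\big)-1 .$$
So $(*)$ fails. This proves part 1. For $q=p^2$ the rank is $p^2-1$.

### 6.2. The lattice $L$ satisfies $(*)$ when $q=p^2$

We use the notation of §5.1. Put $\sigma=\eta_1+\dots+\eta_p$ and $\bar B=B/\sigma B$. The subscript $Q$ denotes coinvariants.

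**Lemma 4.** *The quotient of $\bar B_Q$ by the span of the elements $\eta_1\theta^k$, $0\le k\le p-2$, has dimension $p^{p-2}$.*

*Proof.* Use $\sigma,\eta_2,\dots,\eta_p$ as variables. Then $B$ is free over $\mathbb F_p[\sigma]/(\sigma^p)$. The ring $\bar B$ has dimension $p^{p-1}$ and top degree $(p-1)^2$.

Write $B'_j=\sigma B_{j-1}$. There are exact sequences of $\mathbb F_pQ$-modules
$$0\to\bar B_{j-p}\xrightarrow{\sigma^{p-1}}B_{j-1}\xrightarrow{\sigma}B'_j\to0,\qquad 0\to B'_j\to B_j\to\bar B_j\to0 .$$
The permutation module $B_j$ is free unless $j=pk$ with $0\le k<p$. In that case it is the sum of $\mathbb F_p\theta^k$ and a free module.

Work in the stable category of $\mathbb F_pQ$-modules, where $\Omega^2U\simeq U$ for every $U$. For $j\not\equiv0,1\pmod p$, the sequences give $\bar B_j\simeq\bar B_{j-p}$. So these $\bar B_j$ are free, by induction.

Now let $U_k$ be either the family $\bar B_{pk}$ or the family $B'_{pk+1}\simeq\Omega\bar B_{pk+1}$. In both cases the sequences give distinguished triangles
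$$\mathbb F_p\to U_k\to U_{k-1}\to\qquad(0\le k\le p-1),$$
and $U_{-1}=U_{p-1}=0$. For the second family, the first map sends $1$ to $\sigma\theta^k$.

Inductively, represent these triangles by short exact sequences
$$0\to\mathbb F_p\to V_k\to V_{k-1}\to0,\qquad V_{-1}=0,\quad V_k\simeq U_k .$$
Then $\dim V_k=k+1$. The module $V_{p-1}$ is projective of dimension $p$, so it is cyclic. Each $V_k$ is a quotient of it, and is therefore a single Jordan block.

Thus, for $0\le k\le p-2$, the modules $\bar B_{pk}$ and $\bar B_{pk+1}$ are, up to free summands, single Jordan blocks of sizes $k+1$ and $p-1-k$. Counting all blocks gives
$$\dim\bar B_Q=2(p-1)+\frac{p^{p-1}-p(p-1)}p=p^{p-2}+p-1 .$$

For $k\le p-2$ the norm of $Q$ acts as zero on $V_k$, so $\mathbb F_p\to V_k$ is stably nonzero. For the second family, this says that $\sigma\theta^k$ is not the norm of an element of $B'_{pk+1}$.

Suppose $\eta_1\theta^k$ were zero in $\bar B_Q$. Then $\eta_1\theta^k=b'+(x-1)b$ with $b'\in B'_{pk+1}$. Taking norms shows that $\sigma\theta^k$ is the norm of $b'$, a contradiction. So these $p-1$ elements are nonzero in $\bar B_Q$. They have different degrees, so they are independent. ∎

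**Proposition 5.** *For $q=p^2$, the lattice $L$ satisfies $(*)$.*

*Proof.* Consider the Tate spectral sequence $\hat H^i(G,\Lambda^jL^*)\Rightarrow\hat H_G^{i+j}(T_L)$.

*The $E_2$-term.* The sequences
$$0\to\Lambda^jR^*\to\Lambda^jL^*\to\Lambda^{j-1}R^*\to0$$
have connecting map $\pm e$. By §5.1(a), the $E_2$-term is the cokernel of $e:D\to D$ in each even total degree, and the kernel in each odd total degree. These two groups have the same length.

The nonzero class $e\in D_1\cong\mathbb Z/p$ is a unit multiple of $\operatorname{tr}\eta_1$. By Frobenius reciprocity, $eD$ contains $\operatorname{tr}(\sigma B)$ and all $\operatorname{tr}(\eta_1\theta^k)$. The transfer factors through $B_Q$. So (a) and Lemma 4 give
$$\operatorname{length}(D/eD)\le p+p^{p-2}. \tag{5}$$

*The abutment.* By Lemma 1 and (L), $\hat H^k_G(T_L)$ is the cokernel (for even $k$) or the kernel (for odd $k$) of multiplication by $e$ on $\bigoplus_{y\in S/G}\mathbb Z/|G_y|$. Here $S=(1-x^p)^{-1}R/R$ has $p^p$ points, and $S^G=(1-x)^{-1}R/R$ has $p$ points.

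- The origin contributes $\mathbb Z/p^2$.
- Each other point of $S^G$ has $v_y\ne0$ and contributes $\mathbb Z/p$.
- Each remaining orbit contributes $\mathbb Z/p$ if $v_y(x^p)=0$, and zero otherwise.

The map $y\mapsto v_y(x^p)$ is a surjective homomorphism $S\to\mathbb F_p$ that vanishes on $S^G$. So $(p^{p-1}-p)/p$ orbits of the third kind contribute. For every $k$, therefore,
$$\hat H^k_G(T_L)\cong\mathbb Z/p^2\oplus(\mathbb Z/p)^{p+p^{p-2}-2}. \tag{6}$$
This group has length $p+p^{p-2}$. By (5), the Tate spectral sequence degenerates.

*Extensions.* The rank $d=p^2-p+1$ of $L$ is odd, and $G$ preserves the orientation of $T_L$. The equivariant Poincaré dual of the origin splits off the top cohomology. So $X(L)\simeq\mathbb Z\oplus X'\oplus\mathbb Z[-d]$ for some complex $X'$.

In every degree, the two outer summands account for the $\mathbb Z/p^2$ in (6). Hence $\hat H^k(G,X')$ is killed by $p$, and its filtration splits. Together with degeneration, this gives
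$$\hat H^k(G,X_j(L))\cong\bigoplus_{i\le j}\hat H^{k-i}(G,\Lambda^iL^*)\quad\text{for all }j,k. \tag{7}$$

*Ordinary cohomology.* There is an exact sequence
$$0\to H^k(G,X_{k-1}(L))\to H^k(L\rtimes G)\to(\Lambda^kL^*)^G\to H^{k+1}(G,X_{k-1}(L)).$$
The first and last groups agree with Tate cohomology and are finite. So the image of $H^k(L\rtimes G)$ is free of the same rank as $(\Lambda^kL^*)^G$. Now (7), with $j=k-1$, gives $(*)$. ∎

### 6.3. Minimality

Let $M$ be a faithful $\mathbb Z/p^2$-lattice of rank at most $p^2-2$. We show that it satisfies $(*)$, using two reductions.

- Both sides of $(*)$ are finitely generated and have no torsion prime to $p$. So they are unchanged when $M$ is replaced by a sublattice of index prime to $p$.
- By the Künneth theorem, adding a trivial summand $\mathbb Z$ preserves $(*)$.

The representation $M\otimes\mathbb Q$ contains $\mathbb Q(\zeta_{p^2})$. A complement has dimension at most $p-2$, so it is trivial. Thus $M/M^G$ is isomorphic to an ideal of the Dedekind domain $R$. This ideal contains a principal ideal of index prime to $p$, so we may assume $M/M^G=R$.

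Write $M^G=\mathbb Z^a$. Then $M$ is classified by an element of $\operatorname{Ext}^1_G(R,\mathbb Z^a)=H^1(G,R^*)^a=(\mathbb F_pe)^a$. If this element is zero, then $M=R\oplus\mathbb Z^a$, and §5.1(b) applies.

Otherwise, a change of basis of $\mathbb Z^a$ makes it $(\lambda e,0,\dots,0)$ with $\lambda$ a positive integer prime to $p$. Then $M$ contains $L\oplus\mathbb Z^{a-1}$ with index $\lambda$, and Proposition 5 applies. This proves part 2. ∎

## 7. Totaro's question mod $p$

Totaro [T] constructed nonzero differentials in the mod $p$ spectral sequence of $A\rtimes G$ with $A$ abelian. His examples include lattices, tori and, for $p=2$, elementary abelian 2-groups. He expected arbitrarily long differentials in each case. Iterating the following proposition on his examples confirms this, although the acting groups are no longer cyclic.

**Proposition 6.** *Let a finite group $G$ act on a finitely generated abelian group or torus $A$. Suppose the mod $p$ LHS spectral sequence of $A\rtimes G$ has $d_r\ne0$, with $r\ge2$. Then that of $A^p\rtimes(G\wr C_p)$, with respect to the normal subgroup $A^p$, has $d_{p(r-1)+1}\ne0$.*

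*Proof.* Let $Y=C^*(BA;\mathbb F_p)$. Let $P$ and $P'$ be free resolutions of finite type of $\mathbb F_p$ over $\mathbb F_pG$ and $\mathbb F_pC_p$. The first spectral sequence is that of $W=\operatorname{Hom}_G(P,Y)$, filtered by the subcomplexes $\operatorname{Hom}_G(P,\tau_{\le t}Y)$. In this indexing, $d_r$ lowers filtration by $r-1$.

By the Eilenberg–Zilber theorem, $C^*(BA^p;\mathbb F_p)\simeq Y^{\otimes p}$ equivariantly, since the shuffle map is symmetric. By the Künneth theorem, the tensor product filtration on $Y^{\otimes p}$ includes quasi-isomorphically into the truncation filtration. Using the resolution $P'\otimes P^{\otimes p}$ for $G\wr C_p$, the second spectral sequence is therefore that of $\operatorname{Hom}_{C_p}(P',W^{\otimes p})$.

A filtered complex over a field, with finite filtration in each degree, is a direct sum of one-dimensional complexes and two-dimensional acyclic complexes. Since $d_r\neq0$, the complex $W$ has a filtered summand $U=\langle a,da\rangle$, where $a$ has filtration $t$ and $da$ has filtration $t-r+1$.

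Then $U^{\otimes p}$ is an acyclic, $C_p$-equivariant, filtered summand of $W^{\otimes p}$. Its associated graded consists of a trivial module in each of the filtrations $pt$ and $p(t-r+1)$, and free modules in between. In large total degrees, its spectral sequence thus has exactly two nonzero rows, each a shifted copy of $H^*(C_p;\mathbb F_p)$. These rows must cancel, and they are $p(r-1)$ apart. ∎
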